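\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Reaching and surpassing the collisional limit of Bose-enhanced photoassociation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the maximum efficiency of Bose-enhanced Raman photoassociation over all pulse shapes and detunings, in the mean-field model with spontaneous emission, photon scattering and inelastic collisions. For molecules that remain in the atomic Bose-Einstein condensate (BEC), we prove an upper bound and construct pulses that reach it. For $^{84}\mathrm{Sr}_2$ at the laser intensity used so far, this bound is 32\% with the measured collision rates and 41\% with universal ones. We then show how to exceed it with a train of short, shaped pulses whose products leave the BEC by photon recoil. With the same molecular levels and intensity, and without a light-shift compensation beam, we calculate an efficiency of 80\%, or about 74\% after estimated corrections. The previous figures for this system are 9\% achieved and 40\% projected. The pulses are close to optimal according to a second bound, which also holds beyond the mean-field approximation.
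\end{abstract}

\maketitle

\section{Introduction}

Quantum-degenerate gases of bosonic molecules are now produced from ultracold atoms \cite{Zhang2021,Bigagli2024}, and collective chemical reactions have been observed in them \cite{Zhang2023}. These experiments start with association on a magnetic Feshbach resonance, for which efficiencies of about 80\% have been calculated in the presence of inelastic collisions \cite{Yurovsky2003}. Ground-state alkaline-earth atoms have no such resonances and must be associated optically. In a Bose-Einstein condensate (BEC) this can be done by Raman photoassociation (PA) \cite{Julienne1998,Heinzen2000}, in particular by stimulated Raman adiabatic passage (STIRAP) \cite{Mackie2000,Drummond2002}. Ciamei \textit{et al.}\ produced $^{84}\mathrm{Sr}_2$ in this way with an inferred efficiency of 9(2)\%, and projected 40\% with light-shift compensation \cite{Ciamei2017}. To go further they suggested a stronger PA line. In a Mott insulator the efficiency exceeds 80\%, but only for the atoms on doubly occupied sites \cite{CiameiMI}.

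To our knowledge, the highest efficiency that the losses allow in a BEC has not been determined. Numerical studies optimize given pulse shapes \cite{Drummond2002,Mackie2004}. They find nearly complete conversion at low density when inelastic collisions are left out \cite{Mackie2004}, although light-induced losses can cancel this gain \cite{Drummond2005}. Exact pulses \cite{Dorier2017} and minimum transfer times and energies \cite{Zhu2023} are known for the nonlinear $\Lambda$ system without losses. Exact optima with losses are known for linear systems \cite{Khaneja2003,Yuan2012}, where neither the association rate nor the loss rates depend on the populations.

Here we solve the nonlinear problem with losses. The solution shows that, at the intensity of Ref.~\cite{Ciamei2017}, no pulse can improve appreciably on the projected 40\% while the molecules stay where they are formed. We then derive a higher limit, set by optical losses alone, and design a pulse train that approaches it and doubles the projected efficiency on the same PA line. All results are analytical, with numbers evaluated from published parameters.

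\section{Strategy}
\label{sec:strategy}

We consider the $\Lambda$ scheme of Ref.~\cite{Ciamei2017}, near the 689\,nm line of Sr. The free-bound laser $L_{\rm FB}$ couples an atom pair $|a\rangle$ to the excited molecular level $|e\rangle$ with Rabi frequency $\Omega_{\rm FB}$. The bound-bound laser $L_{\rm BB}$ couples $|e\rangle$ to the level $|m\rangle$ of the electronic ground state with Rabi frequency $\Omega_{\rm BB}$. At equal intensity $\Omega_{\rm BB}$ is about a hundred times larger than $\Omega_{\rm FB}$. We therefore limit the intensity of $L_{\rm FB}$ and leave $\Omega_{\rm BB}$ free.

A fast transfer populates $|e\rangle$ and suffers from spontaneous emission, whereas a slow one suffers from collisions. Changing the density does not help, because association and collision rates scale together, as was noted for Feshbach association \cite{Yurovsky2003}. We avoid this conflict by converting only a small fraction of the atoms per pulse. Such a pulse can be short and still keep the population of $|e\rangle$ low. The BEC is shaped as a thin layer, and the two lasers enter from opposite sides, so that their recoil expels the molecules before the next pulse.

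Both ingredients have precedents. Repeated PA pulses were proposed for thermal gases \cite{Vardi1997,Shapiro2007}, coherent molecular pulses from a BEC were proposed in Ref.~\cite{Julienne1998}, and Raman recoil is used to outcouple atom lasers \cite{Hagley1999}. Our contributions are the efficiency limits, the pulses that reach them, and the demonstration that outcoupling beats every transfer in place.

\section{Theory}
\label{sec:theory}

A uniform sample of initial density $n$ is described by \cite{Mackie2000,Ciamei2017}
\begin{equation}
\label{eq:model}
\begin{aligned}
i\dot a&=-\tfrac{i}{2}\gamma_a a-\Omega_{\rm FB}\,a^*e,\\
i\dot e&=(\Delta-\tfrac{i}{2}\gamma_e)e-\tfrac12(\Omega_{\rm FB}\,a^2+\Omega_{\rm BB}\,m),\\
i\dot m&=(\delta-\tfrac{i}{2}\gamma_m)m-\tfrac12\Omega_{\rm BB}\,e,
\end{aligned}
\end{equation}
with $a=1$ and $e=m=0$ initially. The detunings $\Delta$ and $\delta$ are arbitrary functions of time, so they include laser phases, light shifts and mean-field shifts. The fractions of free and bound atoms are $x=|a|^2$ and $y=2|e|^2+2|m|^2$. The efficiency $\eta$ is the final value of $2|m|^2$.

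Atom-molecule collisions remove particles of each kind at the rate $K_{ma}n_an_m$ per volume, and molecule-molecule collisions remove molecules at the rate $K_{mm}n_m^2$. With $\lambda=K_{ma}n$ and $\kappa=K_{mm}n/2$, the loss rates are
\begin{equation}
\gamma_a=\gamma_s+\tfrac12\lambda y,\quad
\gamma_m=\lambda x+\kappa y,\quad
\gamma_e=\Gamma_e+\gamma_m .
\end{equation}
Here $\gamma_s$ is the rate at which an atom scatters photons from $L_{\rm FB}$, and $\Gamma_e$ is the natural linewidth of $|e\rangle$. We use the same collision rates for both molecular levels. As in Ref.~\cite{Ciamei2017}, the products of spontaneous emission count as lost.

We measure the strength of $L_{\rm FB}$ by the one-color PA rate
\begin{equation}
k=2\Omega_{\rm FB}^2/\Gamma_e=Kn .
\end{equation}
The proportionality to $n$ expresses the Bose enhancement. Both $K$ and $\gamma_s$ are proportional to the intensity $I$ of $L_{\rm FB}$. Equation~(\ref{eq:model}) gives, without adiabatic elimination,
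\begin{equation}
\label{eq:balance}
\dot x=-(r+\gamma_a)x,\qquad \dot y=rx-W-\gamma_m y,
\end{equation}
where $rx=2\Omega_{\rm FB}\,\mathrm{Im}(a^{*2}e)$ and $W=2\Gamma_e|e|^2$. Since $|r|\le2|\Omega_{\rm FB}\,e|$, we have
\begin{equation}
\label{eq:cost}
r^2\le kW .
\end{equation}
A given association rate $r$ thus has a minimum cost $W$ in spontaneous emission.

\section{Collisional efficiency limit}
\label{sec:collisional}

We first state the optimum of Eq.~(\ref{eq:model}), for $\lambda+\kappa>0$. In this section $k$ and $\gamma_s$ denote the values at the highest available intensity. Let $p(x,y)$ be the smaller root of
\begin{equation}
\label{eq:p}
\tfrac14kx^2(1-p)^2=p\,\gamma_a x+\gamma_m y .
\end{equation}
As long as $4\gamma_my\le kx^2$, this root lies in $[0,1]$ and does not increase with $y$. We define a curve $Y(x)$ by
\begin{equation}
\label{eq:Y}
dY/dx=-p(x,Y),\qquad Y(1)=0,
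\end{equation}
and follow it toward smaller $x$ up to the point $x_*$ where $p$ vanishes. We have $x_*>0$, because $Y$ grows and $\gamma_mY/x^2$ would diverge as $x\to0$. The result is that every pulse sequence obeys
\begin{equation}
\label{eq:bound}
\eta\le\eta_*\equiv Y(x_*),
\end{equation}
and that $\eta_*$ can be reached up to a negligible start-up loss.

To prove the bound, we use the dynamic programming argument familiar from linear systems \cite{Khaneja2003}. We extend the curve by $Y=\eta_*$ for $x<x_*$ and write $p=-dY/dx$ everywhere. Then
\begin{equation}
\label{eq:super}
\tfrac14kx^2(1-p)^2-p\gamma_sx\le B\equiv\gamma_my+\tfrac12p\lambda xy
\end{equation}
whenever $y\ge Y(x)$. On the curve, this is Eq.~(\ref{eq:p}) for $x\ge x_*$, and it holds for $x<x_*$ because $\gamma_m\eta_*/x^2$ grows as $x$ decreases. Above the curve it holds because $B$ grows with $y$.

Now let the intensity be any fraction $s(t)\in[0,1]$ of its maximum. Equation~(\ref{eq:cost}) becomes $r^2\le skW$, which implies $(1-p)rx-W\le skx^2(1-p)^2/4$. For $y\ge Y(x)$ we obtain
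\begin{align}
\frac{d}{dt}[y-Y(x)]&=(1-p)rx-W-sp\gamma_sx-B\nonumber\\
&\le-(1-s)B\le0 .
\label{eq:barrier}
\end{align}
The difference $y-Y(x)$ starts at zero and therefore never becomes positive. Since $2|m|^2\le y$, this proves Eq.~(\ref{eq:bound}).

To reach the bound, we prescribe the trajectory and solve for the field, as in Ref.~\cite{Dorier2017}. We keep $L_{\rm FB}$ at full intensity, with $\Delta=\delta=0$. Setting $a=\sqrt x$, $e=iE/\sqrt2$, $m=-M/\sqrt2$ and $g=\Omega_{\rm FB}/\sqrt2$, we have $r=2gE$, $W=\Gamma_eE^2$, $k=4g^2/\Gamma_e$ and
\begin{equation}
\label{eq:real}
\begin{aligned}
\dot E&=gx-\tfrac12\gamma_eE-\tfrac12\Omega_{\rm BB}M,\\
\dot M&=\tfrac12\Omega_{\rm BB}E-\tfrac12\gamma_mM .
\end{aligned}
\end{equation}
We choose
\begin{equation}
\label{eq:control}
\begin{gathered}
E=\frac{gx}{\Gamma_e}\,[1-p(x,y)],\qquad M=\sqrt{y-E^2},\\
\Omega_{\rm BB}=(2\dot M+\gamma_mM)/E,
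\end{gathered}
\end{equation}
where $x(t)$ and $y(t)$ solve Eq.~(\ref{eq:balance}) with this $E$. The equation for $M$ holds by construction, and that for $E$ follows from the equation for $y=E^2+M^2$. Equation~(\ref{eq:p}) gives $\dot y=-p\dot x$, so the trajectory obeys the same differential equation as $Y$.

We must check that $M$ is real. Equation~(\ref{eq:p}) also gives $\Gamma_eE^2\le\gamma_s+(3\lambda/2+\kappa)y$. Hence $E^2<y$ once $y>2\gamma_s/\Gamma_e$, provided that $\Gamma_e\ge3\lambda+2\kappa$, which is amply satisfied for the STIRAP conditions of Ref.~\cite{Ciamei2017}. We therefore start with $L_{\rm FB}$ alone, until $y$ reaches a small value $y_0>2\gamma_s/\Gamma_e$ at $x=x_0$. A short pulse of $L_{\rm BB}$ then sets the required ratio $E/M$. We follow Eq.~(\ref{eq:control}) down to $x_*$, where a second short pulse empties $|e\rangle$ into $|m\rangle$.

The gap $Y-y$ cannot grow along the way, because $p$ does not increase with $y$. Since $Y(x_0)\le1-x_0$, its initial value is at most the start-up loss $w=1-x_0-y_0$. This gives $\eta\ge\eta_*-w$. For $y_0=3\gamma_s/\Gamma_e$ we have $w\simeq2\gamma_s\sqrt{y_0}/g$, which is below $10^{-4}$ for the conditions of Ref.~\cite{Ciamei2017}. For $\gamma_s=0$ it can be made arbitrarily small.

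For $\gamma_s=0$ the optimum is explicit. With $z=Y/x$, Eq.~(\ref{eq:p}) becomes
\begin{equation}
\label{eq:z}
\begin{gathered}
(1-p)^2=\beta(2+p)z+\epsilon^2z^2,\\
\beta=2K_{ma}/K,\qquad \epsilon^2=2K_{mm}/K,
\end{gathered}
\end{equation}
whose non-negative root we call $z(p)$. Equation~(\ref{eq:Y}) reads $x\,dz/dx=-(p+z)$, so that $d\ln[x(p+z)]=dp/(p+z)$. The product $x(p+z)$ equals 1 at $p=1$ and $\eta_*$ at $p=0$. Therefore
\begin{equation}
\label{eq:eta}
\eta_*=\exp\left[-\int_0^1\frac{dp}{p+z(p)}\right]\le\epsilon^{\,\epsilon/(1-\epsilon)} .
\end{equation}
The last step uses $z\le(1-p)/\epsilon$ and is an equality for $K_{ma}=0$.

Equation~(\ref{eq:eta}) remains an upper bound for $\gamma_s>0$, since scattering only adds a negative term to Eq.~(\ref{eq:barrier}). It does not contain the density. It thus applies to each volume element of an inhomogeneous cloud, as long as the molecules do not move relative to the atoms.

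\section{Optical efficiency limit}
\label{sec:optical}

We next allow arbitrary motion, traps and removal of the products. We define $\eta$ as the number of atoms bound in surviving molecules divided by the number of atoms consumed. This agrees with the previous definition when the BEC is used up. We show that
\begin{equation}
\label{eq:opt}
\eta\le\eta_{\rm opt}=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1},\qquad C=\frac{K\bar n}{\gamma_s},
\end{equation}
where $C$ is independent of the intensity. For a mean-field BEC of $N_a$ atoms, $\bar n$ is the largest value taken by $\langle n\rangle=\int n_a^2\,d^3r/N_a$ during the sequence.

The proof does not need the mean-field approximation. For $L_{\rm FB}$ uniform over the atoms, the free-bound coupling is $-(\hbar/2)\int(G\hat\psi_e^\dagger\hat P+\mathrm{h.c.})\,d^3r$. Here $\hat P$ annihilates an atom pair and $|G|^2=K\Gamma_e/2$. The rest of the Hamiltonian conserves the numbers of atoms and of molecules separately. For a general state, we take $\bar n$ to be the largest value of $\int\langle\hat P^\dagger\hat P\rangle\,d^3r/N_a$ during the sequence.

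The rate $J$ at which atoms become bound satisfies $|J|\le2|G|\int|\langle\hat\psi_e^\dagger\hat P\rangle|\,d^3r$. With $N_e$ excited molecules, the Cauchy-Schwarz inequality gives
\begin{equation}
J^2\le C\,(2\Gamma_eN_e)(\gamma_sN_a).
\end{equation}
Let $A=\int J\,dt$, and let $\Lambda_e=\int2\Gamma_eN_e\,dt$ and $\Lambda_s=\int\gamma_sN_a\,dt$ be the numbers of atoms lost through the two optical channels. The same inequality, applied to the time integral, gives $A\le\sqrt{C\Lambda_e\Lambda_s}$. Since $C(1-\eta_{\rm opt})^2=4\eta_{\rm opt}$, it follows that
\begin{equation}
(1-\eta_{\rm opt})A\le2\sqrt{\eta_{\rm opt}\Lambda_s\Lambda_e}\le\eta_{\rm opt}\Lambda_s+\Lambda_e ,
\end{equation}
or $A-\Lambda_e\le\eta_{\rm opt}(A+\Lambda_s)$. At most $A-\Lambda_e$ atoms remain bound and at least $A+\Lambda_s$ are consumed, which proves Eq.~(\ref{eq:opt}). A bound of the same form is known for single-photon generation in a lossy cavity \cite{Goto2019}, with $C$ in the role of the cooperativity.

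\section{Strontium parameters}
\label{sec:parameters}

Table~\ref{tab:parameters} lists our inputs. Reference~\cite{Ciamei2017} measured $\sqrt2\,\Omega_{\rm FB}=c_1\sqrt{\langle n\rangle I}$, which gives $K=c_1^2I/\Gamma_e$. Its optimized sequence has a light shift $\delta_{\rm FB}=2\pi\times135$\,kHz, corresponding to $I\simeq8\,\mathrm{W/cm^2}$. We use this intensity throughout.

We calculate the scattering rate as $\gamma_s=\delta_{\rm FB}\Gamma_{\rm at}/(2\Delta_{\rm at})$. The atomic linewidth is $\Gamma_{\rm at}=2\pi\times7.4$\,kHz and the detuning from the atomic line is $\Delta_{\rm at}=2\pi\times228.38$\,MHz. Here we take the theoretical shift of $2\pi\times20.0\,\mathrm{kHz/(W/cm^2)}$ \cite{Ciamei2017}, which exceeds the measured one.

\begin{table}[tb]
\caption{\label{tab:parameters}Parameters for $^{84}$Sr. The first four are measurements from Ref.~\cite{Ciamei2017}. The last two are calculated for $I=8\,\mathrm{W/cm^2}$.}
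\begin{tabular}{ccc}
Param. & Units & Value\\
\hline
$c_1$ & $\mathrm{kHz\,cm^{3/2}/\sqrt{W/cm^2}}$ & $2\pi\times5.9(2)\times10^{-7}$\\
$\Gamma_e$ & kHz & $2\pi\times19.2(2.4)$\\
$K_{mm}$ & $\mathrm{cm^3/s}$ & $3.4^{+2.3}_{-1.2}\times10^{-10}$\\
$K_{ma}$ & $\mathrm{cm^3/s}$ & $8.7^{+5.3}_{-3.5}\times10^{-11}$\\
$K$ & $\mathrm{cm^3/s}$ & $9.11\times10^{-10}$\\
$\gamma_s$ & $\mathrm{s^{-1}}$ & $16.3$\\
\hline
\end{tabular}
\end{table}

These values give $\epsilon^2=0.746$ and $\beta=0.191$. At $p=0,\frac14,\frac12,\frac34,1$ the integrand of Eq.~(\ref{eq:eta}) is $1.076$, $1.141$, $1.189$, $1.171$, $1$, and Simpson's rule yields $\eta_*=0.32$. The measured $K_{mm}$ may be too high \cite{Ciamei2017}, so we also consider the universal values quoted there, $K_{mm}=6.0\times10^{-11}\,\mathrm{cm^3/s}$ and $K_{ma}=6.8\times10^{-11}\,\mathrm{cm^3/s}$. The integrand is then $0.542$, $0.713$, $0.944$, $1.117$, $1$, and $\eta_*=0.41$.

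Raising the intensity helps only slowly. By Eq.~(\ref{eq:eta}), an efficiency of 80\% requires $\epsilon\le0.082$. With the measured $K_{mm}$ this means about $900\,\mathrm{W/cm^2}$ at least, more than a hundred times the present intensity.

\section{Molecule production}
\label{sec:production}

We now construct the pulse train. Each pulse has a duration $\tau$ short enough that depletion, motion and collisions can be neglected while the light is on. We estimate these effects in Sec.~\ref{sec:limitations}. Equation~(\ref{eq:real}) with $x=1$ and $\gamma_m=0$ is then linear in $g$, so that one pulse shape serves all densities in the cloud.

We keep $L_{\rm FB}$ constant for $0\le t\le\tau$. Its light shift, which was the main limitation in Ref.~\cite{Ciamei2017}, is then constant too, and a fixed frequency offset cancels it. For $L_{\rm BB}$ we choose
\begin{equation}
\label{eq:pulse}
\Omega_{\rm BB}(t)=
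\begin{cases}
\Omega_0, & 0\le t\le t_1,\\
\Omega_0\,[1+(t-t_1)/t_2]^{-1/2}, & t_1\le t\le\tau,
\end{cases}
\end{equation}
with $\Omega_0>\Gamma_e/2$ and with $t_1$ and $t_2$ fixed below. The inverse square root is also the control that stores a flat light pulse in a cavity quantum memory \cite{Gorshkov2007}.

In the first interval the system is a damped oscillator,
\begin{equation}
E=\frac g\nu\exp\!\left(-\frac{\Gamma_et}{4}\right)\sin\nu t,\quad
\nu=\tfrac14\sqrt{4\Omega_0^2-\Gamma_e^2}.
\end{equation}
We take $t_1$ at the first maximum of $E$, where $\cos\nu t_1=\Gamma_e/(2\Omega_0)$. With $q=(\Gamma_e/\Omega_0)\exp(-\Gamma_et_1/4)$, the amplitudes at that time are
\begin{equation}
E_1=2gq/\Gamma_e,\qquad M_1=2g(1-q)/\Omega_0,
\end{equation}
the second following from $\dot E=0$. In the second interval, substitution shows that $E=E_1$ and $M=M_1[1+(t-t_1)/t_2]^{1/2}$ solve Eq.~(\ref{eq:real}) if
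\begin{equation}
t_2=\frac{M_1}{\Omega_0E_1}=\frac{\Gamma_e(1-q)}{q\,\Omega_0^2}.
\end{equation}

The fraction of atoms in $|m\rangle$ after the pulse is thus $M^2=kq(1-q)\tau_m$, with $\tau_m=\tau-t_1+t_2$. Since $\int_0^{t_1}E\,dt=2M_1/\Omega_0=2E_1t_2$, the fraction removed by association is $\int2gE\,dt=kq\tau_a$, with $\tau_a=\tau-t_1+2t_2$. Scattering removes a further $\gamma_s\tau$. Summing over the cloud replaces $k$ by $K\langle n\rangle$, and the efficiency of one pulse is
\begin{equation}
\label{eq:eta0}
\eta_0=\frac{Cq(1-q)\,\tau_m}{Cq\,\tau_a+\tau}.
\end{equation}
For $\tau\gg t_1,t_2$ and $q=1/(1+\sqrt{1+C})$, this tends to $\eta_{\rm opt}$. The bound (\ref{eq:opt}) is therefore sharp in the limit of weak pulses and lossless removal.

After the pulse the molecules cross the layer with normal velocity $v$. A molecule with an atomic column density $\sigma$ ahead of it survives with probability $\exp(-K_{ma}\sigma/v)$. For a symmetric layer of total column density $n_{\rm 2D}$, the mean of $\sigma$ over the molecules is $n_{\rm 2D}/2$. By convexity, the mean survival probability obeys $P\ge\exp(-D)$, with $D=K_{ma}n_{\rm 2D}/(2v)$. Each destroyed molecule takes one more atom with it, so the efficiency of a full cycle is
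\begin{equation}
\label{eq:cycle}
\eta=\frac{\eta_0P}{1+\eta_0(1-P)/2}.
\end{equation}
This is also the efficiency of the whole train if the area of the layer is reduced to keep its density constant.

We apply this result to a horizontal layer in a flat-bottomed trap, with the vertical frequency $\omega_z=2\pi\times430$\,Hz of Ref.~\cite{Ciamei2017}. To leading order the loss is $2/\sqrt C+3D/2$, which for the geometry below is smallest near $\langle n\rangle=5\times10^{12}\,\mathrm{cm^{-3}}$. At this density the chemical potential is $h\times50$\,Hz, so the vertical profile is the oscillator ground state, of length $a_z=0.53\,\mu$m. We obtain $n_{\rm 2D}=\sqrt{2\pi}\,a_z\langle n\rangle=6.6\times10^8\,\mathrm{cm^{-2}}$, $C=280$ and $\eta_{\rm opt}=0.887$.

We send $L_{\rm FB}$ downward and $L_{\rm BB}$ upward at $45^\circ$ to the vertical. With the laser wave number $k_L$ and the atomic mass $m_{\rm Sr}$, the recoil gives $v=(1+1/\sqrt2)\hbar k_L/(2m_{\rm Sr})=5.9$\,mm/s. Hence $D=0.049$ and $P\ge0.952$. The vertical kinetic energy of a molecule is $h\times7.3$\,kHz, enough to leave a trap that is $h\times2$\,kHz deep for atoms and twice as deep for molecules. Within 10\,ms, gravity and recoil displace the molecules by about 0.37\,mm across $L_{\rm BB}$. For a beam narrower than this, the next pulse can then be applied.

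We choose $\tau=20\,\mu$s and $\Omega_0=2\pi\times320$\,kHz, about half the Rabi frequency used in Ref.~\cite{Ciamei2017}. Then $t_1=1.53\,\mu$s, $q=0.0573$ and $t_2=0.49\,\mu$s. Equations~(\ref{eq:eta0}) and (\ref{eq:cycle}) give
\begin{equation}
\label{eq:result}
\eta_0=0.864,\qquad \eta>0.80 .
\end{equation}
This is 2.5 times the limit for any transfer in place with the same parameters.

Each cycle consumes 0.55\% of the atoms, so 540 cycles consume 95\% of them. A BEC of $3\times10^5$ atoms, initially $210\,\mu$m on a side, then yields more than $10^5$ molecules, compared with $1.4\times10^4$ inferred in Ref.~\cite{Ciamei2017}.

The result depends only weakly on the uncertain inputs. The upper error bar of $K_{ma}$ gives 77\%, halving $C$ gives 76\%, and $K_{mm}$ does not enter. Compression of the layer is not essential either. Without it, we average Eq.~(\ref{eq:cycle}) over the decreasing density and use $\eta\ge\eta_0(1-3D/2)$ to find
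\begin{equation}
\eta\ge\frac{(1-q)\tau_m}{\tau_a}\left[1-\frac{\ln(1+X)}{X}-\frac{3D}{4}\right],
\end{equation}
where $X=Cq\tau_a/\tau$ and $D$ take their initial values. Starting at $\langle n\rangle=10^{13}\,\mathrm{cm^{-3}}$, this is only six percentage points below Eq.~(\ref{eq:result}), although more pulses are needed.

\section{Limitations}
\label{sec:limitations}

We now consider the effects omitted from Eq.~(\ref{eq:result}). The figures below are leading-order estimates of relative losses, not rigorous bounds.

A residual two-photon detuning $\delta$ changes the second line of Eq.~(\ref{eq:real}) to $\Omega_{\rm BB}E/2=\dot M+i\delta M$. Since $M\simeq2g/\Omega_{\rm BB}\propto\sqrt t$, the excited amplitude becomes $E_1(1+2i\delta t)$, and the extra loss is $4q\delta^2\tau^2/3$. The Doppler width $v/a_z$ costs 0.4\%. An rms variation of 1\% in the intensity of $L_{\rm FB}$ across the cloud costs 0.2\%, and the light shift of $L_{\rm BB}$ about 0.1\%.

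Atom-molecule collisions during the pulse cost $(\sqrt3/2)K_{ma}\langle n\rangle\tau=0.8\%$. Depletion gives a correction of the order of the fraction consumed per pulse, 0.5\%. Each molecular packet starts at a mean density $\langle n_m\rangle=1.7\times10^{10}\,\mathrm{cm^{-3}}$ and thickens as $\sqrt{1+\omega_z^2t^2}$. Collisions within it cost $K_{mm}\langle n_m\rangle\,\mathrm{arsinh}(\omega_zt)/\omega_z$, or 0.8\% after 10\,ms.

Beyond the mean-field approximation, molecules also dissociate into pairs of non-condensed atoms \cite{Javanainen2002}. A constant association rate $r=qKn$ populates a mode of kinetic energy $\hbar\omega$ with $(r/2\omega)^2\sin^2\omega\tau$ atoms. We integrate over the density of states $(2m_{\rm Sr}/\hbar)^{3/2}\sqrt\omega/(4\pi^2)$ and divide by the associated density $nr\tau$. The relative loss is
\begin{equation}
\frac{qK}{16\pi^{3/2}\sqrt\tau}\left(\frac{2m_{\rm Sr}}{\hbar}\right)^{3/2}=1.8\% .
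\end{equation}
This process is also absent from Sec.~\ref{sec:collisional}, and it may prevent $\eta_*$ from being reached at high intensity.

Finally, an atom waits 1.8\,s on average before being used, which costs 3\% for an assumed trap lifetime of one minute. Together these corrections lower the efficiency to about 74\%. We have not modeled heating by the compression or by collision products, which we assume leave the shallow trap.

The pulse train delivers a sequence of dilute coherent molecular packets rather than one trapped molecular BEC. For direct conversion into a trapped BEC, the relevant limit and pulses are those of Sec.~\ref{sec:collisional}.

\section{Conclusion and outlook}

We have derived two attainable limits on Bose-enhanced Raman PA. If the molecules stay among the atoms, the efficiency is bounded by a function of the ratios of collision to PA rate constants, which no pulse shape or density can overcome. If they are removed, the remaining optical limit depends only on the ratio of the PA rate to the atomic scattering rate. For $^{84}$Sr, an explicit pulse train exploits this difference to reach a calculated efficiency of 80\% before corrections, where a transfer in place cannot exceed 32\%. This prediction remains to be tested experimentally.

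The scheme works at constant atomic density and uses a small fraction of the atoms per cycle. It may therefore be well suited to the continuously replenished $^{84}$Sr BEC of Ref.~\cite{Chen2022}, and could turn it into a sustained source of coherent molecules.

\end{document}
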